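\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\gothh}{{\mathfrak h}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\LieSp}{Sp}
\DeclareMathOperator{\LieSl}{SL}
\DeclareMathOperator{\LieGl}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Explicit minimal models for the symplectic quotients of rank two}
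\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14B05; Secondary 14E15, 14E30, 20F55}

\begin{abstract}
For every finite non-abelian group $G\subset\LieGl_2$ we describe all crepant
partial resolutions of $(\IC^2\oplus\IC^{2*})/G$ as blow-ups of explicit ideals.
We decide exactly which ideals of this kind have a crepant normalised blow-up,
and we determine the singularities that remain. The resolutions of Lehn and Sorger
for the binary tetrahedral group are a special case. A cruder construction
applies to all finite symplectic groups.
\end{abstract}

\maketitle

Let $G\subset\LieGl(V_0)$ be a finite group and $Z=(V_0\oplus V_0^*)/G$. A crepant
partial resolution of $Z$ is a normal variety $Y$ with a projective birational
crepant morphism $Y\to Z$. We call it a minimal model if $Y$ is $\IQ$-factorial
and terminal. The smooth minimal models are the projective symplectic resolutions.
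Minimal models always exist \cite{BCHM}, but the existence proof neither names an
ideal to be blown up nor identifies the remaining singularities. Among the
exceptional groups of Shephard and Todd, only the binary tetrahedral group $G_4$
has a smooth minimal model \cite{Bellamy}. In this case a construction is known
\cite{LS}:

\begin{theorem}\label{thm:LS} {\em (Lehn, Sorger)} ---
Let $G=G_4$, and let $C\subset V_0$ and $C^*\subset V_0^*$ be the unions of the
mirrors. Let $W\subset Z$ be the image of $C\times V_0^*$ or of $V_0\times C^*$.
Blowing up first $W$ and then the reduced singular locus gives a symplectic
resolution of $Z$.
\end{theorem}

Their proof is a computer calculation. These are the only two projective
symplectic resolutions \cite{Counting}, and they have since been described through
Cox rings \cite{DG,Grab} and moduli of constellations \cite{Yam2}. Less is known
for the other groups of rank two. For dihedral groups the blow-up of the singular
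locus is studied in \cite{BBFJLS}. Berry \cite{Berry} computed this blow-up for
$G_5$, again by machine, and obtained 24 of the 92 minimal models. Yamagishi
\cite{Yam1} gave an algorithm for the Cox ring of a minimal model of a given
quotient. In general the minimal models correspond to chambers of a hyperplane
arrangement \cite{Namikawa}, which can be read off from the rational Cherednik
algebra \cite{BST}. The computations of Bonnaf\'e and Thiel \cite{BT} leave this
arrangement open for five groups of rank two, namely $G_{16},\ldots,G_{19}$ and
$G_{21}$. Where it is known, it counts the models without constructing them.

In this note we extend Theorem \ref{thm:LS} to all finite non-abelian subgroups of
$\LieGl_2$; the abelian ones give toric varieties. Theorem \ref{thm:main} presents
every crepant partial resolution as the blow-up of an explicit ideal. It gives a
necessary and sufficient condition for the normalised blow-up of such an ideal to
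be crepant, singles out the minimal models, and describes their singularities.
Everything is expressed through a root system of type $D$ or $E$, and no computer
is needed. Table 1 shows the outcome for the nineteen exceptional groups of rank
two. Finally, Theorem \ref{thm:general} constructs a minimal model by explicit
blow-ups for any finite symplectic group in any dimension, though with a large
exponent and without identifying the singularities.

The method is to divide by the symplectic $\IC^*$-action. The quotient is a
one-parameter deformation of a Kleinian singularity, and its flops are governed by
the Weyl group. The recovery of a $\IC^*$-variety from a divisor on its quotient
goes back to Demazure \cite{Demazure}, and the link between flips and variation
of the quotient to Reid and Thaddeus \cite{Thaddeus}. An algebraic relation between
reflection groups of rank two and the same Dynkin diagrams was found by Etingof and
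Rains \cite{ER}, and the $\IC^*$-invariant part of the Cherednik algebra is studied
in \cite{BFH}.

\section{The root system}

Except in the last section, $V_0$ has dimension two and $G\subset\LieGl(V_0)$ is
finite and non-abelian. It need not be generated by reflections. Put
$V=V_0\oplus V_0^*$. Let $\mu_d\subset G$ be the subgroup of scalars and
$\bar G=G/\mu_d$. The torus $T=\IC^*/\mu_d$ acts faithfully and symplectically on
$Z$ by $(v,w)\mapsto(sv,s^{-1}w)$. An invariant form of degree $kd$ on $V_0$ is
said to have weight $k$.

The group $\bar G$ has three non-free orbits $O_1,O_2,O_3$ on $\IP(V_0)$. Let $p_j$
be the order of the stabilisers in $O_j$, and let $f_j$ be the reduced form
vanishing on $O_j$. Let $\Gamma\subset\LieSl(V_0)$ be the preimage of $\bar G$, and
$\Delta$ the root system of the Kleinian singularity $V_0/\Gamma$, with
$(\alpha,\alpha)=2$ for all roots. Its diagram has a central node $\alpha_c$ and
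three legs $\alpha_{j,1},\ldots,\alpha_{j,p_j-1}$, numbered from the centre. We
write $P$ for the weight lattice and $\omega_c$, $\omega_{j,i}$ for the fundamental
weights. The \emph{level} of a root $\alpha$ is $(\omega_c,\alpha)$.

Choose a line $H\in O_j$ and coordinates $x_1,x_2$ that diagonalise its stabiliser,
with $H=\{x_2=0\}$. Let $y_1,y_2$ be the dual coordinates. The pointwise stabiliser
of $H$ in $G$ is cyclic of some order $e_j$ dividing $p_j$. For $0<i<e_j$ let
$v_{j,i}$ be the monomial valuation with
$$v_{j,i}(x_1)=v_{j,i}(y_1)=0,\qquad v_{j,i}(x_2)=i/e_j,\qquad
v_{j,i}(y_2)=1-i/e_j.$$
Put
$$q_j=p_j/e_j,\qquad N=\lcm(q_1,q_2,q_3),\qquad
I=\{\alpha_{j,i}\;:\;q_j\nmid i\}.$$
Thus $I$ contains $e_j$ diagrams of type $A_{q_j-1}$ on the $j$-th leg. Let $Q_I$
be the lattice spanned by $I$, and let $\chi\mapsto\bar\chi$ be the orthogonal
projection of $P\otimes\IQ$ onto $I^\perp$.

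Since $T$ acts faithfully on $V_0/G$, there is an invariant rational function $f$
on $V_0$ that is homogeneous of degree $d$. After multiplying by a function on
$\IP(V_0)/\bar G\cong\IP^1$ we may assume $f=\prod f_j^{n_j}$. Invariance implies
$e_j\mid n_j$. Define
$$\lambda=\sum_j n_j\Big(\omega_{j,p_j-1}-\sum_{0<i<e_j}\frac{i}{e_j}\,
\alpha_{j,iq_j}\Big)\in P,\qquad \nu=\bar\lambda .$$
The identity $p_j\omega_{j,p_j-1}=\omega_c+\sum_i i\alpha_{j,i}$ gives
\begin{equation}\label{eq:nu}
\nu=\frac{d}{|\bar G|}\,\omega_c,\qquad N\nu\in\IZ\omega_c,\qquad
N(\lambda-\nu)\in Q_I .
\end{equation}

To integers $b_j$ and $a_{j,i}$ we attach a weight and a fractional ideal on $Z$:
\begin{align*}
\chi&=\sum b_j\omega_{j,p_j-1}+\sum a_{j,i}\alpha_{j,iq_j},\\
J_\chi&=\big\{g\in\IC(V)^G\;:\;g\,\textstyle\prod f_j^{b_j}\in\IC[V],\
v_{j,i}(g)\geq a_{j,i}\text{ for all }j,i\big\}.
\end{align*}
Every weight is of this form modulo $Q_I$. We shall see that, up to isomorphism,
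$J_\chi$ only depends on $\chi$ modulo $Q_I+\IZ\lambda$. The ideals of Weil
divisors and of the two-dimensional components of the singular locus all occur
among the $J_\chi$. Put
$$Y_\chi=\Proj\bigoplus_{n\geq0}J_{n\chi}.$$

Let $F$ be the cone of all $\theta\in I^\perp$ with
$(\theta,\alpha_{j,iq_j})\geq0$ for all $j$ and $0<i<e_j$. A \emph{wall} is a
hyperplane
$$\frac{(\theta,\alpha)}{(\nu,\alpha)}=\frac{(\theta,\beta)}{(\nu,\beta)},$$
where $\alpha$ and $\beta$ are roots of positive level, $\alpha+\beta$ is a root,
and $\bar\alpha$, $\bar\beta$ are linearly independent. We call $\theta$
\emph{generic} if it lies in the interior of $F$ and on no wall.

Write $\Delta_\eta$ for the set of roots orthogonal to a vector $\eta$. A
\emph{critical pair} $(t,\Phi)$ for $\theta$ consists of a rational number $t$ and
an irreducible component $\Phi$ of $\Delta_{\theta+t\nu}$ that is not orthogonal to
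$\nu$. We give $\Phi$ the positive roots inherited from $\Delta$ and denote by
$\lambda_\Phi$ the projection of $\lambda$ to the span of $\Phi$. Formula
(\ref{eq:X}) below associates to these data an affine fourfold
$X(\Phi,I\cap\Phi,\lambda_\Phi)$, built from a deformation of the Kleinian
singularity of type $\Phi$.

\begin{theorem}\label{thm:main}---
Let $\chi$ be a weight such that $\theta=\bar\chi$ lies in $F$.
\begin{enumerate}
\item $Y_\chi$ is a crepant partial resolution of $Z$, and every crepant partial
resolution is of this form.
\item The $T$-fixed points of $Y_\chi$ correspond bijectively to the critical pairs
$(t,\Phi)$ for $\theta$. The analytic germ at such a point is that of
$X(\Phi,I\cap\Phi,\lambda_\Phi)$ at its vertex.
\item $Y_\chi$ is a minimal model if and only if $\theta$ is generic. Two generic
parameters give the same model if and only if no wall separates them. For generic
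$\theta$, the variety $Y_\chi$ is smooth off its fixed points, and each $\Phi$ has
exactly one simple root $\alpha\notin I$. The class group of
$X(\Phi,I\cap\Phi,\lambda_\Phi)$ then has order
$$r=(\nu,\alpha)\prod q,$$
where the product runs over the components $A_{q-1}$ of $I\cap\Phi$. If $\Phi$ has
type $A$, the germ is an isolated cyclic quotient $\IC^4/\mu_r$. In types $D$ and
$E$ it is singular.
\item The normalised blow-up of $Z$ along $J_\chi$ is crepant if and only if
\begin{itemize}
\item[$(*)$] for each critical pair $(t,\Phi)$, the number $t$ is an integer and
$\chi+t\lambda$ is congruent modulo $Q_I$ to a weight orthogonal to $\Phi$.
\end{itemize}
In that case it equals $Y_\chi$, and so does the ordinary blow-up along
$J_{2\chi}$.
\end{enumerate}
\end{theorem}

By (\ref{eq:nu}), a suitable multiple of $\chi$ always satisfies $(*)$. Part (1) is
an instance of the known description of the movable cone \cite{AW,Namikawa} and is
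included to fix the setting. The proof of the theorem occupies the next three
sections.

\section{The threefolds}

For the moment let $\Delta$ be any irreducible simply laced root system with a
choice of positive roots, and put $\gothh=P\otimes\IC$. The semi-universal
deformation of the Kleinian singularity of type $\Delta$, pulled back to $\gothh$,
has a simultaneous minimal resolution $\ks_C\to\gothh$ for each Weyl chamber $C$.
The dilations of $\IC^2$ act on it, with weight $2$ on $\gothh$. We use the following
classical facts, see \cite{Brieskorn,Slodowy}, \cite[Thm.~1]{KM} and, for the
construction of the $\ks_C$ as quiver varieties, \cite{Kronheimer,CS}.
\begin{itemize}
\item[(S1)] Each $\kappa\in P$ defines a line bundle $\kl_\kappa$ on $\ks_C$. The
irreducible compact curves in the fibre over $\xi\in\gothh$ correspond to the
simple roots $\alpha$ of $\Delta_\xi$ with respect to $C$. On the curve of class
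$\alpha$ the bundle $\kl_\kappa$ has degree $(\kappa,\alpha)$.
\item[(S2)] If $C$ and $C'$ are adjacent along $\alpha^\perp$, then $\ks_C$ and
$\ks_{C'}$ are isomorphic over $\gothh$ outside the curves of class $\pm\alpha$,
compatibly with the $\kl_\kappa$.
\item[(S3)] Let $\Phi$ be generated by a connected set of simple roots of $C$. Near
the corresponding curves over $0$, the family $\ks_C$ is analytically the pull-back
of the family of type $\Phi$ along the orthogonal projection
$\gothh\to\gothh_\Phi$.
\item[(S4)] An equivariant deformation of the singularity over a line of weight
$2$, together with a simultaneous minimal resolution, is pulled back from $\ks_C$
along a linear map $\IC\to\gothh$.
\end{itemize}
Recall also that for a projective birational morphism to a normal variety, with
fibres of dimension at most one and $R^1\ko=0$, nef line bundles are relatively
generated, and a line bundle is determined near a fibre by its degrees
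\cite[\S3.4]{VdB}.

Let $I$ be a set of simple roots and $\lambda$ a weight whose projection $\nu$ to
$I^\perp$ is dominant and non-zero. Let $F$ be the cone of rational vectors in
$I^\perp$ that are non-negative on the positive roots of $\Delta_\nu$. For
$\eta\in F$ let $C(\eta)$ be the chamber of $\eta+\varepsilon\rho$, where $\rho$ is
strictly dominant and $\varepsilon>0$ is small. Its simple roots include those of
$\Delta_\eta$, which include $I$. Let $\tM_\eta$ be the pull-back of
$\ks_{C(\eta)}$ along $\IC\to\gothh$, $z\mapsto z\nu$. This is a smooth threefold,
projective over an affine cone, so $\Pic(\tM_\eta)=P$. Contracting first the curves
with class in $I$ and then all curves with class in $\Delta_\eta$, we obtain normal
threefolds
$$\tM_\eta\longrightarrow M_\eta\stackrel{\pi}{\longrightarrow}B_\eta .$$
A multiple of $\eta$ descends to an ample line bundle on $B_\eta$, and $B_0$ is the
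affine cone.

The chambers $C(\eta)$ are only separated by hyperplanes $\alpha^\perp$ with
$(\nu,\alpha)\neq0$, and curves of such a class occur only over $z=0$. By (S2) all
$\tM_\eta$ are therefore isomorphic in codimension one, and so are all $M_\eta$.
For a simple root $\alpha$ of $\Delta_\nu$, the curves of class $\alpha$ sweep out
a divisor of class $-\alpha$. Hence $\Cl(M_\eta)=P/Q_I$. Each class $\chi$ is
$\IQ$-Cartier on $M_\eta$, with pull-back $\bar\chi$ to $\tM_\eta$, and its space
of sections $H^0(\chi)$ does not depend on $\eta$.

If $\bar\chi\in F$, the ring
$$R=\bigoplus_{n\geq0,\ k\in\IZ}R_{n,k},\qquad R_{n,k}=H^0(n\chi+k\lambda),$$
is finitely generated. Indeed, the half-plane of degrees is a finite union of
rational cones, on each of which all classes are semiample on one fixed $M_\eta$.
In particular we obtain an affine variety
\begin{equation}\label{eq:X}
X(\Delta,I,\lambda)=\Spec\bigoplus_{k\in\IZ}H^0(k\lambda).
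\end{equation}

We return to the data attached to $G$. Off the origin $Z$ has only transversal
$A_{e_j-1}$-singularities. Let $\tZ\to Z\setminus\{0\}$ be their crepant
resolution. Its exceptional divisors $E_{j,i}$ belong to the valuations $v_{j,i}$.
Let $W_j\subset\tZ$ be the strict transform of $\{f_j=0\}/G$. By definition,
$J_\chi$ is the space of sections of $\sum b_jW_j-\sum a_{j,i}E_{j,i}$. Let
$U\subset\tZ$ be the preimage of $Z^+=((V_0\setminus0)\times V_0^*)/G$. Its
complement has dimension two.

\begin{lemma}\label{lem:U}---
There is a $T$-equivariant isomorphism
$U\cong\Spec_{M_0}\bigoplus_{k\in\IZ}\ko(k\lambda)$, under which $W_j$ and
$E_{j,i}$ are pulled back from divisors of class $\omega_{j,p_j-1}$ and
$-\alpha_{j,iq_j}$. Consequently
$$\Pic(\tZ)=P/(Q_I+\IZ\lambda),\qquad
J_\chi\cong\bigoplus_kH^0(\chi+k\lambda),\qquad Y_\chi=\Proj R,$$
where $\Proj$ refers to the grading by $n$.
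\end{lemma}

\begin{proof}
Let $M'=Z^+/T$, and let $M=U/T$, which is projective over $M'$. Both are fibred
over $\IC$ by the moment map $z=x_1y_1+x_2y_2$. The fibres of $M'$ over $z\neq0$
are affine. The fibre over $0$ is $T^*\IP(V_0)/\bar G$, a crepant partial
resolution of $V_0/\Gamma$ with one exceptional curve.

Near a line of $O_j$, the functions $u=x_2/x_1$, $w=x_1y_2$ and $z$ are coordinates
on the quotient of $V$ by $\IC^*$, and the stabiliser $\mu_{p_j}\subset\bar G$ acts
by $(\zeta u,\zeta^{-1}w,z)$. So $M'$ is singular along three curves, near which it
is $\IC\times\IC^2/\mu_{p_j}$. Resolving them gives a simultaneous minimal
resolution $\tM$ of a deformation of $V_0/\Gamma$. It is equivariant for the action
of $\IC^*$ with weight $2$ on $V_0^*$. By (S4) it is induced by a map
$z\mapsto z\xi$. The compact curves over $z\neq0$ are exactly those of the three
legs, so $\xi$ is a non-zero multiple of $\omega_c$. After rescaling $z$ we get
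$\tM=\tM_0$.

In the same local picture, $M$ is the product of $\IC$ with the quotient by
$\mu_{p_j}/\mu_{e_j}$ of the minimal resolution of $\IC^2/\mu_{e_j}$. This toric
surface has the rays $(i/e_j,1-i/e_j)$, whereas the minimal resolution of
$\IC^2/\mu_{p_j}$ has the rays $(i/p_j,1-i/p_j)$. Hence $M$ arises from $\tM$ by
contracting the curves in $I$, that is, $M=M_0$. The image of $E_{j,i}$ is swept
out by the curves of class $\alpha_{j,iq_j}$. The strict transform of $\{u=0\}$ in
$\tM$ meets the last curve of the $j$-th leg transversally and meets no other. This
gives the stated classes.

As $T$ acts faithfully and symplectically with finite stabilisers on $U$, it acts
freely in codimension one. The function $f$ has weight $1$. Its divisor is
$\sum_j n_j(W_j+\sum_i\frac{i}{e_j}E_{j,i})$, the pull-back of a divisor $D$ of
class $\lambda$. A function $gf^k$ with $g\in\IC(M)$ is thus regular exactly where
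$\operatorname{div}(g)+kD\geq0$. Since $U\to M$ is affine, the isomorphism follows.
The consequences hold because $\tZ\setminus U$ has codimension two.
\end{proof}

\section{The partial resolutions}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
On the exceptional curves in $E_{j,i}$ the line bundle $\chi$ has degree
$q_j(\theta,\alpha_{j,iq_j})$. So $\theta\in F$ means that $\chi$ is nef over
$Z\setminus\{0\}$. In this case it is generated by $J_\chi$, since
$Z\setminus\{0\}$ is quasi-affine.

For $s\in J_{n\chi}$ with $n>0$, the affine chart $\{s\neq0\}$ of $Y_\chi$ has the
same regular functions as the open set $\{s\neq0\}$ of $\tZ$. Hence $Y_\chi$ is
normal and birational to $Z$. Moreover each of its prime divisors is a prime divisor
of $\tZ$, because the essential valuations of a Krull domain belong to every
defining family. So $Y_\chi$ is crepant.

Conversely, let $Y$ be a crepant partial resolution with a very ample bundle $L$.
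By \cite{IR} the $E_{j,i}$ are the only exceptional divisors of discrepancy zero
over $Z$, so each prime divisor of $Y$ appears on $\tZ$. The pull-back of $L$ along
$\tZ\dashrightarrow Y$ extends to a line bundle $\chi$ with
$H^0(Y,L^n)=J_{n\chi}$ for all $n\geq0$. It is generated in codimension one, so
its degrees on the exceptional curves are non-negative. Thus $\bar\chi\in F$ and
$Y=Y_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
For $n>0$ we say that the elements of $R_{n,k}$ have slope $k/n$. Let
$Y(t)\subset Y_\chi$ be the open set where some element of slope $t$ does not
vanish. These sets cover $Y_\chi$. Put $\eta=\theta+t\nu$. A suitable power of an
element $s$ of slope $t$ is a section of a very ample bundle on $B_\eta$, and the
coordinate ring of the chart $\{s\neq0\}$ consists of the sections of
$\bigoplus_k\ko(k\lambda)$ over $\{s\neq0\}\subset M_\eta$. Therefore
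\begin{equation}\label{eq:chart}
Y(t)=\Spec_{B_\eta}\bigoplus_{k\in\IZ}\pi_*\ko(k\lambda).
\end{equation}

If two elements of different slopes are non-zero at a point $y$, then a quotient
of powers of them is a unit of non-zero weight at $y$. So a fixed point lies in
exactly one $Y(t)$. If $y$ is not fixed, two such elements exist, and their products
show that $y\in Y(t)$ for infinitely many $t$.

Over a point $x\in B_\eta$ there is at most one fixed point. There is one if and
only if the stalk of the algebra (\ref{eq:chart}) has no unit of non-zero weight,
that is, if no non-zero multiple of $\lambda$ is trivial near $\pi^{-1}(x)$. This
means that $\nu$ has non-zero degree on some curve of $\tM_\eta$ over $x$. By (S1),
such points $x$ lie over $z=0$ and correspond to the components $\Phi$ of
$\Delta_\eta$ that are not orthogonal to $\nu$. By (S3), the analytic germ of $\pi$
over $x$, with the class $\lambda$, is that of $M_0\to B_0$ over the vertex for the
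triple $(\Phi,I\cap\Phi,\lambda_\Phi)$. Now compare (\ref{eq:chart}) with
(\ref{eq:X}).
\end{proof}

Note for later use that a class in $P/Q_I$ is trivial near $\pi^{-1}(x)$ if and
only if it has a representative orthogonal to $\Phi$. This follows from the fact
that line bundles on $\tM_\eta$ are determined near the fibre by their degrees.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
The variety $Y_\chi$ is terminal if and only if it contains all the $E_{j,i}$, that
is, if $\theta$ is interior to $F$. Assume this from now on. For every
$\eta=\theta+t\nu$, the system $\Delta_\eta\cap\Delta_\nu$ is then generated by $I$.

A point that is not fixed lies in some $Y(t)$ where $t$ belongs to no critical
pair. Then $B_\eta=M_\eta$. By (S3), $M_\eta$ is locally $\IC\times\IC^2/\mu_q$
along each of its singular curves. The class $\lambda$ generates the local class
group $\IZ/q$, for otherwise $U$ would be singular over the general point of the
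curve. So $Y(t)$ is locally a free quotient $(\IC^*\times\IC^3)/\mu_q$, and is smooth.

Let $y$ be the fixed point of $(t,\Phi)$, lying over $x\in B_\eta$. A divisor class
$\chi'$ is Cartier at $y$ if and only if the module
$\bigoplus_k\pi_*\ko(\chi'+k\lambda)$ has a homogeneous generator near $x$. As $\pi$
is small, this means that some $\chi'+k\lambda$ is trivial near $\pi^{-1}(x)$. Hence
$\chi'$ is $\IQ$-Cartier at $y$ if and only if $\bar\chi'$ agrees with a multiple of
$\nu$ on $\Phi$. It follows that $Y_\chi$ is $\IQ$-factorial if and only if each
$\Phi$ has just one simple root outside $I$.

If $\theta$ lies on the wall of $\alpha$ and $\beta$, then both roots belong to one
$\Phi$, which therefore has two simple roots outside $I$. Conversely, suppose that
some $\Phi$ has two such simple roots. They have positive level, and we can choose
them so that the chain between them lies in $I$. Let $\alpha$ be the sum of the first
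root and this chain, and let $\beta$ be the second root. Then $\theta$ lies on the
wall of $\alpha$ and $\beta$. This proves the first assertion.

A minimal model $Y$ equals $Y_\chi$ if and only if $\theta$ is ample on $Y$. The
ample cones are open, pairwise disjoint and, by the cone theorem, rational
polyhedral. We have just seen that their rational points are exactly the generic
parameters. So no wall meets an ample cone, and no rational boundary point of an
ample cone is generic. This proves the second assertion.

Now let $\theta$ be generic and $X=X(\Phi,I\cap\Phi,\lambda_\Phi)$. For this triple
$M_0\to B_0$ is small. Hence $X$ agrees in codimension one with the $\IC^*$-bundle
of $\lambda_\Phi$ over the smooth part of $B_0$, and $\Cl(X)$ is the quotient of
the weight lattice of $\Phi$ by $I\cap\Phi$ and $\lambda_\Phi$. In the determinant
that computes its order we may replace $\lambda_\Phi$ by its projection
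$(\nu,\alpha)\omega_\alpha$. We get $(\nu,\alpha)$ times the Cartan determinant of
$I\cap\Phi$, which is $r$.

If $\Phi=A_{a+b-1}$ and $I\cap\Phi=A_{a-1}+A_{b-1}$, then $B_0$ is the toric
threefold $uv=w_1^aw_2^b$, which has four invariant prime divisors. So $X$ is an
affine toric fourfold with four invariant prime divisors and a class group of order
$r$. It is thus a quotient of $\IC^4$ by an abelian group of order $r$ without
reflections. As the singularity is isolated, the group acts freely off the origin
and is cyclic.

Finally, suppose that $Y_\chi$ is smooth at $y$. The tangent weights are
$\pm a,\pm b$ with $a,b>0$ coprime. In equivariant Darboux coordinates the moment
map $z$ is a multiple of $ax_1y_1+bx_2y_2$. The quotient of $\{z=0\}$ by $T$ is then
$uv=w^{a+b}$. It is also the germ at $x$ of the special fibre of $B_\eta$. Hence
\begin{equation}\label{eq:smooth}
\Phi=A_{a+b-1},
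\end{equation}
which excludes the types $D$ and $E$.
\end{proof}

\section{The blow-ups}

The main point in part (4) is to show that $J_\chi$ has no base points on $Y_\chi$.
This rests on an inequality. We shall use that the roots of a given level $m\neq0$
form one orbit under the Weyl group of the legs \cite{ABS}. On the $j$-th leg they
restrict to the weights of $\Lambda^k\IC^{p_j}$, where $k\equiv m \bmod p_j$. In
particular, they are orthogonal to this leg if and only if $p_j\mid m$.

\begin{lemma}\label{lem:ineq}---
Suppose that $t\in\IZ$ for all critical pairs for $\theta$. Fix one of them,
$(t,\Phi)$, and put $\eta=\theta+t\nu$. Let $\kappa\in P$ have the form
$\eta+\sum_A\varpi_A$, where $A$ runs over the components of $I$ orthogonal to
$\Phi$, and $\varpi_A\in\IQ A$ is zero or a fundamental weight of $A$. Then
$(\kappa,\beta)\geq0$ for every root $\beta$ that satisfies $(\eta,\beta)>0$ and is
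not orthogonal to $\Phi$.
\end{lemma}

\begin{proof}
Suppose that $(\kappa,\beta)\leq-1$. The projection $\beta_A$ of $\beta$ to a
component $A$ of type $A_{q-1}$ is a weight of some $\Lambda^k\IC^q$, so
$$|(\varpi_A,\beta)|\leq k(q-k)/q=|\beta_A|^2.$$
With $c=\sum_A|\beta_A|^2$ we obtain
\begin{equation}\label{eq:c}
0<(\eta,\beta)\leq c-1 .
\end{equation}
The projection of $\beta$ to the span of $\Phi$ has square length at least $1/2$,
and $\beta$ is not in the span of $\Delta_\eta$. Hence $1<c<3/2$. Each non-zero term
of $c$ is at least $1/2$. So at most two components contribute, and the largest
one, say $A$, has $q\geq3$.

Let $\Delta$ be of type $D$, with roots $\pm\epsilon_a\pm\epsilon_b$. Then $A$ lies
on the long leg and involves $q$ coordinates, none of which occurs in $\Phi$. So one
coordinate of $\beta$ occurs in $A$ and the other in $\Phi$. Since now
$|\beta_A|^2<1$, a second component $A'$ contributes, and it shares a coordinate
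with $\Phi$. Orthogonal irreducible subsystems with a common coordinate are of the
form $\{\pm(\epsilon_a+\epsilon_b)\}$ and $\{\pm(\epsilon_a-\epsilon_b)\}$. Being
of type $A_1$, the component $A'$ is a short leg. So $\Phi$ is the other short leg.
But this leg is orthogonal to $\nu$, a contradiction.

Let $\Delta$ be of type $E$. Then $A$ is a whole leg. So $q$ divides the levels of
all roots in $\Phi$, and does not divide the level $m$ of $\beta$. Since $\Phi$ is
irreducible and orthogonal neither to $\beta$ nor to $\nu$, its Weyl group carries
$\beta$ to a root $\beta'$ of some level $m'\neq m$. We have $m'\equiv m\bmod q$
and $(\eta,\beta')=(\eta,\beta)$. Both roots belong to critical pairs. By the
hypothesis, $(\eta,\beta)$ is therefore an integral multiple of $(\nu,\beta)$ and
of $(\nu,\beta')$. With (\ref{eq:nu}) this gives
$$(\eta,\beta)\geq\lcm(m,m')/N .$$
Moreover, $I$ is not the union of all three legs, since otherwise $\Phi=\Delta$.
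There are three cases.
\begin{itemize}
\item If $q=5$, then $\Phi$ contains a root of level $5$, so no other component
contributes. Thus $c=6/5$ and $\{m,m'\}=\pm\{2,-3\}$. As $N\leq15$, we get
$(\eta,\beta)\geq2/5$.
\item If $q=4$, then $\Phi$ contains a root of level $4$. A second component must
contribute, and it can only be the leg $A_1$. Thus $m$ is odd, $c=5/4$,
$\{m,m'\}=\pm\{1,-3\}$ and $N=4$. We get $(\eta,\beta)\geq3/4$.
\item If $q=3$, then $\lcm(m,m')\geq2$, and a second component of type $A_2$ or
$A_1$ contributes. For $A_2$ we have $c=4/3$, $N=3$ and $(\eta,\beta)\geq2/3$. For
$A_1$ we have $c=7/6$, $N=6$ and $(\eta,\beta)\geq1/3$.
\end{itemize}
Each case contradicts (\ref{eq:c}).
\end{proof}

\begin{lemma}\label{lem:koszul}---
Let $g:Y\to Y'$ be a morphism of crepant partial resolutions of $Z$, and let $L$ be
a $g$-generated line bundle. Then $g_*L\otimes g_*L^n\to g_*L^{n+1}$ is surjective
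for $n\geq2$. If $R^2g_*L^{-1}=0$, it is also surjective for $n=1$.
\end{lemma}

\begin{proof}
No divisor of $Y$ lies over a point of $Z$, so the fibres of $g$ have dimension at
most two. Locally on $Y'$, three sections therefore generate $L$. They define an
exact Koszul complex
$$0\to L^{n-2}\to(L^{n-1})^{\oplus3}\to(L^n)^{\oplus3}\to L^{n+1}\to0 .$$
It suffices that $R^1g_*L^{n-1}=R^2g_*L^{n-2}=0$. For non-negative powers of $L$
this is Kawamata--Viehweg vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
Let $Z'$ be the normalised blow-up. Since $J_\chi$ generates $\chi$, there is a
morphism $\tZ\to Z'$ that pulls $\ko(1)$ back to $\chi$. Suppose that $Z'$ is
crepant. As in the proof of (1) we get $H^0(Z',\ko(n))=J_{n\chi}$. So $Z'=Y_\chi$,
and $J_\chi$ has no common zero on it. Let $y$ be the fixed point of $(t,\Phi)$,
lying over $x\in B_\eta$. Some $s\in R_{1,k}$ is non-zero at $y$. Then $t=k$, and
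$s$ trivialises $\chi+t\lambda$ near $\pi^{-1}(x)$. This is $(*)$.

Conversely, assume $(*)$, and fix $(t,\Phi)$ and $\eta=\theta+t\nu$. Each component
of $I$ is contained in $\Phi$ or orthogonal to it. So $\chi+t\lambda$ has a
representative $\kappa$ as in Lemma \ref{lem:ineq}. Let $C=C(\eta)$, and let $C'$ be
the chamber of $\kappa+\varepsilon\xi$ for some $\xi\in C$ and small
$\varepsilon>0$. A hyperplane $\beta^\perp$, with $\beta$ positive on $C$, separates
$C$ from $C'$ only if $(\kappa,\beta)<0$. Such a root is orthogonal to $\Phi$. For
$(\eta,\beta)>0$ this is Lemma \ref{lem:ineq}, and for $(\eta,\beta)=0$ the root
lies in a component of $\Delta_\eta$ other than $\Phi$.

Along a minimal gallery from $C$ to $C'$, the simple roots of $\Phi$ therefore
remain simple, and their curves are disjoint from all the flopped curves. By (S2),
$\ks_C$ and $\ks_{C'}$ are isomorphic in codimension one and also near the curves of
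$\Phi$. On $\ks_{C'}$ the bundle $\kl_\kappa$ is nef, hence globally generated, and
it has degree zero on these curves. So it has a section on $\ks_C$ that vanishes
nowhere on them. Restricting it to $\tM_\eta$ and pushing it down to $M_\eta$, we
obtain an element of $R_{1,t}$ that is non-zero at the fixed point of $(t,\Phi)$.

The common zero locus of $J_\chi$ in $Y_\chi$ is closed and stable under $T$ and
under the dilations of $V$. If it were non-empty, it would meet the projective fibre
over the origin, and so contain a $T$-fixed point. Thus it is empty. Hence $Y_\chi$
is finite over the blow-up, which means $Y_\chi=Z'$. Lastly, Lemma
\ref{lem:koszul} gives $J_{2n\chi}=(J_{2\chi})^n$ for all $n$.
\end{proof}

\begin{corollary}\label{cor:nef}---
Every nef line bundle on a crepant partial resolution of $Z$ is globally generated.
\end{corollary}

\begin{proof}
Let $\chi$ be its pull-back to $\tZ$. By the base point free theorem all large
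powers of the bundle are generated. So the normalised blow-up of $J_{n\chi}$ is
crepant for all large $n$. Condition $(*)$ for $n\chi$ and $(n+1)\chi$ implies $(*)$
for $\chi$. Hence $J_\chi$ has no common zero on $Y_\chi$.
\end{proof}

\section{The reflection groups}

For generic $\theta$, the critical pairs correspond to the lines $\IQ\bar\alpha$
spanned by roots $\alpha$ of positive level. So all minimal models have the same
singularities, and these can be listed as follows.

The roots of level $m$, for $1\leq m\leq2,3,4,6$ in types $D,E_6,E_7,E_8$,
correspond to triples of proper subsets $S_j\subset\{1,\ldots,p_j\}$ with
$|S_j|\equiv m\bmod p_j$. Divide $\{1,\ldots,p_j\}$ into $e_j$ blocks of size $q_j$.
Then $\bar\alpha$ records $m$ and the number $k$ of elements of $S_j$ in each block.
Take $\alpha$ of smallest level on its line. The diagram of $\Phi$ is obtained by
joining a new node to the $k$-th node of a chain $A_{q_j-1}$, for each block with
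$0<k<q_j$.

For the reflection groups, the tables of Shephard and Todd show that
$N=q_1q_2q_3$ and $\nu=\omega_c/N$. Thus $r=m\prod q/N$. For example, $G_{20}$ has
$(p_j)=(2,3,5)$ and $(q_j)=(2,1,5)$. The levels $1,\ldots,5$ contribute $3,3,1,3,3$
fixed points, with $\Phi=A_6,D_5,E_6,A_5,A_2$ and $r=1,1,3,2,1$. The roots of level
$6$ belong to the $E_6$. The other groups are treated in the same way, see Table 1.

\begin{table}
Table 1: the minimal models for the exceptional groups. The symbol $[r]$ stands for
$\IC^4/\mu_r$, and $(\Phi,I\cap\Phi)_r$ for a germ of type $D$ or $E$.
$$\begin{array}{l|c|c|c|l}
G&\Delta&q_1,q_2,q_3&|Y^T|&\text{singular points}\\ \hline
G_4&E_6&2,3,1&7&\text{none}\\
G_5&&2,1,1&19&[3]\\
G_6&&1,3,1&11&3[2]\\
G_7&&1,1,1&29&9[2]+2[3]\\ \hline
G_8&E_7&2,3,1&15&[2]\\
G_9&&1,3,1&23&6[2]+[4]\\
G_{10}&&2,1,1&37&3[2]+4[3]\\
G_{11}&&1,1,1&53&18[2]+8[3]+3[4]\\
G_{12}&&1,3,4&5&(D_6,A_2+A_3)_2\\
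G_{13}&&1,3,2&11&(D_5,2A_1+A_2)_4\\
G_{14}&&1,1,4&14&2[3]+3(D_4,A_3)_2\\
G_{15}&&1,1,2&28&3[2]+4[3]+3[4]\\ \hline
G_{16}&E_8&2,3,1&36&5[2]+[5]\\
G_{17}&&1,3,1&52&15[2]+5[4]+2[5]\\
G_{18}&&2,1,1&78&15[2]+15[3]+3[5]\\
G_{19}&&1,1,1&106&30[2]+20[3]+15[4]+6[5]+5[6]\\
G_{20}&&2,1,5&13&3[2]+3(D_5,A_4)_1+(E_6,A_1+A_4)_3\\
G_{21}&&1,1,5&21&3[4]+[6]+3(D_5,A_4)_2+2(D_5,A_4)_3\\
G_{22}&&1,3,5&7&2(D_5,A_4)_1+(E_7,A_2+A_4)_2
\end{array}$$
\end{table}

For the series $G(es,s,2)$ put $q=s/\gcd(s,2)$. Then $(q_j)$ is $(1,2,q)$ for odd
$s$ and $(1,1,q)$ for even $s$. Level $1$ gives smooth points. Level $2$ gives
$\binom e2$ points $[s]$ and, if $q\geq3$, another $e$ points
$(D_q,A_{q-1})_{s/q}$, where $D_3=A_3$. For $q=2$ these $e$ points are smooth.

The walls of Theorem \ref{thm:main} also settle the chamber structure for the five
groups of rank two left open in \cite{BT}. As a check, for $G_7$ the pairs of
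levels $(1,1)$ and $(1,2)$ give $36$ and $18$ hyperplanes. Together with the $7$
root hyperplanes of the legs these make $61$, the number found in \cite{BST}.

For a reflection group put $h=2,6,12,60$ in types $D,E_6,E_7,E_8$. Every
$\chi\in F\cap hP$ satisfies $(*)$. Indeed, all non-zero levels divide $h$, so all
critical $t$ lie in $N\IZ$, and (\ref{eq:nu}) applies. Some such multiple is
necessary. For $G_7$ the ideal $J_\chi$ with $\chi=\omega_{3,2}$ is that of a Weil
divisor, and the highest root gives $t=-1/3$. So for this group the first blow-up of
Theorem \ref{thm:LS}, taken literally, is not crepant.

We conclude this section by deducing the theorem of Lehn and Sorger.

\begin{proof}[Proof of Theorem \ref{thm:LS}]
Modulo $\nu$, write $\theta$ as a vector $\theta_1\geq\theta_2\geq\theta_3$ with sum
zero in the span of the third leg. At the levels $m=1,2,3$ the ratios
$(\theta,\alpha)/m$ are $\theta_i$, $-\theta_i/2$ and $0$. So the only wall through
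the interior of $F$ is $\theta_2=0$. There are two minimal models, both smooth. At
their fixed points of level $m=1,2,3$ we have $\Phi=A_4,A_3,A_2$. By
(\ref{eq:smooth}) the positive tangent weights have the sum $\sigma=5,4,3$.

By symmetry we may take $W$ to be the image of $V_0\times C^*$. The product of the
equations of $C$ and $C^*$ is invariant. So the ideal of $W$ is isomorphic to
$\{g\in\IC(V)^G:gf_3\in\IC[V]\}$. This is $J_\chi$ for $\chi=\omega_{3,2}$, because
the integers $v_{3,i}(g)\geq-i/3$ are automatically non-negative. Let $Y$ be the
minimal model on which the corresponding line bundle $L$ is nef. It is generated by
Corollary \ref{cor:nef}.

We claim that $H^2(Y,L^{-1})=0$. A local generator of $L^{-1}$ at a fixed point of
level $m$ has weight $w=(\chi,\alpha)/(\nu,\alpha)\in\{0,6/m\}$. The set $U$ is
affine over $M_0$, so its second coherent cohomology vanishes. The complement of $U$
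is a union of Bia\l ynicki-Birula cells, one for each fixed point, and the local
cohomology of $L^{-1}$ along a cell has weights at most $w-\sigma\leq1$. So all
weights of $H^2(Y,L^{-1})$ are at most $1$. Exchanging $V_0$ and $V_0^*$ shows that
they are at least $\min(w+\sigma)\geq3$. This proves the claim. By Lemma
\ref{lem:koszul}, the blow-up along $W$ is $Y_\chi$.

The extremal contraction $g:Y\to Y_\chi$ maps $E=E_{3,1}$ onto the singular locus,
whose reduced ideal is therefore $g_*\ko(-E)$. We have
$\alpha_{3,1}=2\omega_{3,1}-\omega_{3,2}-\omega_c$ and
$\omega_c\equiv6\lambda\bmod Q_I$. Hence $\ko(-E)\cong L'^{\,2}\otimes L^{-1}$,
where $L'$ has class $\omega_{3,1}$. Here $L$ comes from $Y_\chi$, and $L'$ is
$g$-ample. It is $g$-generated by Corollary \ref{cor:nef}, applied to
$L'\otimes L^n$ for large $n$. By Lemma \ref{lem:koszul} the algebra
$\bigoplus_n g_*\ko(-nE)$ is generated in degree one. So $g$ is the blow-up of the
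reduced singular locus.
\end{proof}

\section{The general case}

For other symplectic groups the reduction to a Kleinian singularity is not
available. A construction by successive blow-ups still exists if the centres are
thickened sufficiently. It follows by combining known effective results from
birational geometry.

Let $G\subset\LieSp(V)$ be any finite group and $n=\dim V$. A symplectic reflection
with eigenvalues $e^{\pm2\pi ia}$, $0<a<1$, defines the monomial valuation with
values $a,1-a,0,\ldots,0$ on its eigencoordinates. The conjugacy classes of
symplectic reflections thus give valuations $v_1,\ldots,v_s$ of $\IC(V)^G$, which we
order arbitrarily. They are exactly the exceptional divisors of discrepancy zero
over $V/G$ \cite{IR}.

\begin{theorem}\label{thm:general}---
Put $\ell=\lcm(1,2,\ldots,|G|)$ and $k=\binom{n+1}{2}+1$. Let $Z_0=V/G$, and let
$Z_i$ be the normalised blow-up of $Z_{i-1}$ along the ideal sheaf
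$\{v_i\geq k\ell\}$. Then $Z_s$ is a minimal model of $V/G$.
\end{theorem}

\begin{proof}
We replace $Z_0$ by the compactification $\IP(V\oplus\IC)/G$. It suffices to show
by induction that $Z_i$ is $\IQ$-factorial and that its exceptional divisors are
$v_1,\ldots,v_i$. By \cite[Cor.~1.4.3]{BCHM} there is a projective birational
morphism $g:Y\to Z_{i-1}$ from a $\IQ$-factorial variety whose only exceptional
divisor $E$ belongs to $v_i$. It is crepant, and $-E$ is $g$-ample since $Z_{i-1}$
is $\IQ$-factorial.

The normalised volume of each point of $Z_0$ is at least $n^n/|G|$. This volume does
not decrease on passing to a crepant birational model \cite[Cor.~2.11]{LX}. At a klt
point, the index of a $\IQ$-Cartier Weil divisor is at most $n^n$ divided by the
volume \cite[Cor.~1.4]{XZ}. Hence $\ell E$ is Cartier.

Choose Cartier divisors $H,H'$ on $Z_{i-1}$ such that $L=g^*H-\ell E$ is ample and
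$g^*H'-K_Y$ is nef. Put $D=kL+g^*H'$. For every subvariety $S\subset Y$ of positive
dimension we have $(D-K_Y)^{\dim S}\cdot S>\binom{n+1}{2}^{\dim S}$. By the theorem
of Angehrn and Siu for klt varieties \cite[Thm.~5.8]{Kollar}, this implies that $D$
is base point free. So $\ko(-k\ell E)$ is $g$-ample and $g$-generated, and $Y$ is the
normalised blow-up of $g_*\ko(-k\ell E)=\{v_i\geq k\ell\}$.
\end{proof}

This is much less precise than Theorem \ref{thm:main}. The exponent is far larger
than what is needed in rank two, and the singularities of $Z_s$ are not identified.
We do not know a counterpart of parts (2) to (4) in higher rank, or for the
subgroups of $\LieSp_4$ that preserve no Lagrangian plane.

\end{document}
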